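\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[capitalise,noabbrev,nameinlink]{cleveref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\VRle}[2]{\operatorname{VR}_{\le}(#1;#2)}

\title[Vietoris--Rips Contractibility for Graphs of Groups]{Vietoris--Rips
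Contractibility for Graphs and Extensions of Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(G\) be the fundamental group of a finite graph of hyperbolic groups with
quasiconvex edge groups. We prove that \(G\) has a word metric whose
Vietoris--Rips complexes are contractible at every scale \(r\ge1\). No flaring,
malnormality, or acylindricity is assumed. We also prove that if a finitely
generated group \(G\) maps onto \(Q\) with non-elementary hyperbolic kernel,
then every word metric on \(Q\) lifts to one on \(G\) with homotopy equivalent
Vietoris--Rips complexes at every scale \(r\ge1\). Both proofs run Rips's
contraction in all the hyperbolic cosets at once and show that the obstructions
to its individual moves form no cycle.

As a consequence, contractibility at all scales holds, for suitable generators,
in all Baumslag--Solitar groups and all free-by-free groups. A separate argument
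covers the Heisenberg groups. The property is therefore compatible with an
exponential Dehn function, with failure of the Hopf property, and with an
unsolvable conjugacy problem. Quasiconvexity cannot be omitted: there is a
double of a hyperbolic group along a free group of rank two whose
Vietoris--Rips complexes, in every word metric, have nonzero second homology at
all large scales.
\end{abstract}

\maketitle

\section{Introduction}

A word metric on a group gives rise to a nested family of simplicial complexes
on which the group acts properly and cocompactly. For a metric space \(M\), the
Vietoris--Rips complex \(\VRle{M}{r}\) has a simplex for each finite subset of
diameter at most \(r\). We write \(\VRle{G,S}{r}\) when \(M\) is a group \(G\)
with the word metric of a generating set \(S\). Throughout, generating sets are
finite and symmetric and contain the identity.

Rips proved that if \(G\) is hyperbolic, then \(\VRle{G,S}{r}\) is contractible
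once \(r\) is large~\cite{gromov},
\cite[Proposition~III.\(\Gamma\).3.23]{bh}. Following Li and S\'anchez
Salda\~na~\cite{lisaldana}, a pair \((G,S)\) with this property is said to be
of \emph{type \(\mathsf R\)}. Which other groups have a generating set of type
\(\mathsf R\)? Even \(\Z^n\) with its standard generators was settled only
recently, by Virk~\cite{virk}. Zaremsky~\cite{zaremsky} lowered the sufficient
scale to \(n^2+n-1\). Wang and Zhou~\cite{wangzhou}, whose paper is our
starting point, lowered it to \(\max\{n,n(n-1)/2\}\) by means of hyperconvex
embeddings, and they present the lattice as a test case for the general
question. Decker and Zaremsky~\cite{deckerzaremsky} studied affine Coxeter
groups. Two-dimensional right-angled Artin groups with their standard
generators are treated in~\cite{lisaldana}, and at scale two
in~\cite{hulbertzaremsky}. Type \(\mathsf R\) also holds when the Cayley graph
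is weakly systolic~\cite{chepoiosajda}, is Helly~\cite{helly}, or has convex
balls~\cite{convexballs}.

Every group on this list satisfies a quadratic isoperimetric inequality, and we
know of no earlier example of type \(\mathsf R\) that does not. The result
closest to ours is the combination theorem of Li and S\'anchez Salda\~na, by
which type \(\mathsf R\) passes to graphs of groups with \emph{finite} edge
groups. They ask whether edge groups of type \(\mathsf R\) suffice, and when the
property is compatible with extensions~\cite[Section~1]{lisaldana}.

In this paper, we address both questions and find that the conclusion of Rips's
theorem holds well outside nonpositive curvature. Our main result is the
following.

\begin{restatable}[Graphs of hyperbolic groups]{theorem}{graphtheorem}
\label{thm:graph}
Let \(G\) be the fundamental group of a finite graph of groups in which every
vertex group is hyperbolic and every edge group is quasiconvex in the adjacent
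vertex groups. Then \(G\) has a generating set \(S\) such that
\(\VRle{G,S}{r}\) is contractible for every \(r\ge1\).
\end{restatable}

This is the setting of the combination theorem of Bestvina and
Feighn~\cite{bestvinafeighn}, who show that \(G\) is hyperbolic under an
additional flaring condition. \Cref{thm:graph} needs no such condition.

For extensions, we determine the homotopy type at every scale, with no
assumption on the quotient. Let \(p:G\to Q\) be an epimorphism, and let \(T\)
be a generating set of \(Q\). A set-theoretic section \(\sigma\) of \(p\) is
\emph{Lipschitz} if \(\{\sigma(q)^{-1}\sigma(qt):q\in Q,\ t\in T\}\) is finite.

\begin{restatable}[Extensions with hyperbolic kernel]{theorem}{extensiontheorem}
\label{thm:extension}
Let \(p:G\to Q\) be an epimorphism of finitely generated groups with hyperbolic
kernel \(H\). If \(H\) is two-ended, assume that \(p\) has a Lipschitz section.
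For every generating set \(T\) of \(Q\), there is a generating set \(S\) of
\(G\) such that \(p(S)=T\) and
\[
p:\VRle{G,S}{r}\longrightarrow\VRle{Q,T}{r}
\]
is a homotopy equivalence for every \(r\ge1\).
\end{restatable}

A central extension by \(\Z\) need not have a Lipschitz section. In that case
we use the discrete form of hyperconvexity: a connected graph is \emph{Helly}
if every family of pairwise intersecting balls has a common vertex.

\begin{restatable}[Central extensions over Helly graphs]{theorem}{centraltheorem}
\label{thm:central}
Let \(1\to\Z\to G\to Q\to1\) be a central extension, and suppose that \(Q\) has
a generating set whose Cayley graph is Helly. Then \(G\) has a generating set
\(S\) such that \(\VRle{G,S}{r}\) is contractible for every \(r\ge1\).
\end{restatable}

\begin{restatable}[Examples beyond nonpositive curvature]{corollary}{examplescorollary}
\label{cor:examples}
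Each of the following groups has a generating set whose Vietoris--Rips
complexes are contractible at every scale \(r\ge1\):
\begin{enumerate}
\item fundamental groups of finite graphs of finitely generated virtually free
groups, including all Baumslag--Solitar groups and all ascending HNN extensions
of finitely generated free groups;
\item groups with a non-elementary hyperbolic normal subgroup and hyperbolic
quotient;
\item pure braid groups;
\item the integer Heisenberg groups \(H_{2n+1}(\Z)\).
\end{enumerate}
In particular, a group of type \(\mathsf R\) can have exponential Dehn
function, can be non-Hopfian, and can have unsolvable conjugacy problem.
\end{restatable}

\paragraph{\textbf{Folding along hyperbolic fibers.}}
Rips contracts a finite subcomplex by repeatedly moving its outermost vertex
toward a base point. In graph-theoretic language, the vertex is dominated by
its new position. Domination has been applied to Vietoris--Rips complexes
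in~\cite{chepoiosajda,hop,virk}, and Chepoi and Osajda~\cite{chepoiosajda} use
the fact that domination at scale one persists at every larger scale. It is
therefore enough to work in the Cayley graph.

Our groups are unions of hyperbolic cosets, which we call fibers. We give each
fiber a base point and move vertices toward it. Neighboring fibers are related
only by quasi-isometries, so their distance functions do not single out an
outermost vertex. Instead, we say that a neighbor \(y\) \emph{blocks} \(x\) if
moving \(x\) would break the edge between them. For a sufficiently thick
generating set, a blocker lies far beyond \(x\), as seen from the base point.
The main step is to deduce that blocking has no cycles, so that some vertex can
always move. The difficulty is that a chain of blockers may cross arbitrarily
many fibers, and each crossing worsens the constants. Hyperbolicity shows that
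the direction of a chain is controlled by its first step alone, and this
prevents the losses from accumulating; see \cref{fig:chain}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[font=\small,>=Latex,
  pt/.style={circle,fill=black,inner sep=1.4pt}]
\node[pt,label=below:{\(o\)}] (o) at (0,0) {};
\node[pt,label=below:{\(x_0\)}] (x0) at (1.8,0) {};
\node[pt,label=below:{\(y_0\)}] (y0) at (5,0.2) {};
\node[pt,label=below:{\(x_1\)}] (x1) at (6.6,0) {};
\node[pt,label=below:{\(y_1\)}] (y1) at (9.8,-0.2) {};
\node[pt,label=below:{\(x_2\)}] (x2) at (11,0.1) {};
\draw[black!45] (o) -- (x0);
\draw[->,blue,thick] (x0) -- (y0);
\draw[->,blue,thick] (x1) -- (y1);
\draw[->,orange,thick,dashed] (y0) to[bend left=70] (x1);
\draw[->,orange,thick,dashed] (y1) to[bend left=70] (x2);
\end{tikzpicture}
\caption{A chain of blockers seen from one fiber. Each solid arrow makes a long
advance away from \(o\). Each dashed excursion through other fibers backtracks
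by a bounded amount. Hence the chain cannot close up.}
\label{fig:chain}
\end{figure}

Finally, the hypothesis on edge groups in \cref{thm:graph} cannot be weakened
from quasiconvexity to hyperbolicity.

\begin{restatable}[Failure for distorted edge groups]{theorem}{sharptheorem}
\label{thm:sharp}
There are a hyperbolic group \(A\) and a free subgroup \(F\le A\) of rank two
with the following property. Let \(G\) be the double \(A*_FA\), or the HNN
extension of \(A\) along the identity of \(F\). For every generating set \(S\)
of \(G\),
\[
H_2(\VRle{G,S}{r};\Q)\ne0
\qquad\text{for all sufficiently large }r.
\]
\end{restatable}

Since \(A\) and \(F\) are of type \(\mathsf R\) for all generating sets, the
question of Li and S\'anchez Salda\~na on edge groups has a negative answer in
general, even if the generating set of \(G\) may be chosen freely.

\subsection*{Organization.}
\Cref{sec:preliminaries} introduces folding and collects three estimates in
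hyperbolic graphs. \Cref{sec:graphs} proves \cref{thm:graph}.
\Cref{sec:extensions} proves \cref{thm:extension,thm:central} and derives
\cref{cor:examples}. \Cref{sec:distorted} gives a homological obstruction to
type \(\mathsf R\) and uses it to prove \cref{thm:sharp}.

\section{Foldings and Hyperbolic Graphs}
\label{sec:preliminaries}

We identify a connected graph with its vertex set, equipped with the path
metric \(d\), and write \(x\sim y\) when \(d(x,y)\le1\). In particular,
\(x\sim x\). A \emph{path} of length \(k\) is a sequence
\(x_0\sim\dots\sim x_k\), so paths may pause. In the Cayley graph
\(\Cay(G,S)\), we have \(g\sim h\) exactly when \(g^{-1}h\in S\). Since
distances are integers, we may assume that every scale \(r\) is an integer.

\subsection{Folding a graph onto a subgraph}

The following is a version, for finite subsets, of the \(\times\)-homotopy of
graph maps studied by Dochtermann~\cite{dochtermann}.

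\begin{definition}[Folding]
Let \(X\) be a connected graph and \(A\subset X\). Two maps
\(\varphi,\psi:A\to X\) are \emph{close} if
\[
\varphi(x)\sim\varphi(y),\qquad \psi(x)\sim\psi(y),\qquad
\varphi(x)\sim\psi(y)
\]
whenever \(x\sim y\) in \(A\). We say that \(X\) \emph{folds onto}
\(Y\subset X\) if, for every finite \(A\subset X\), there are maps
\(\varphi_0,\dots,\varphi_m:A\to X\) fixing \(A\cap Y\) pointwise such that
\(\varphi_0\) is the inclusion, consecutive maps are close, and
\(\varphi_m(A)\subset Y\).
\end{definition}

\begin{proposition}[Folding controls every scale]
\label{prop:folding}
If \(X\) folds onto \(Y\), and \(Y\) carries the restricted metric, then the
inclusion \(\VRle{Y}{r}\to\VRle{X}{r}\) is a homotopy equivalence for every
\(r\ge1\).
\end{proposition}

\begin{proof}
Let \(K\subset\VRle{X}{r}\) be a finite subcomplex. Choose a finite set \(A\)
containing the vertices of \(K\) and a path of length \(r\) between the
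endpoints of each edge of \(K\). Let \(\varphi,\psi:A\to X\) be close. If
\(x_0,\dots,x_r\) is a path in \(A\), then its images under \(\varphi\) and
\(\psi\) are paths, and so is
\(\varphi(x_0),\dots,\varphi(x_{r-1}),\psi(x_r)\). Thus
\(\varphi(\tau)\cup\psi(\tau)\) has diameter at most \(r\) for every simplex
\(\tau\) of \(K\). The induced simplicial maps \(K\to\VRle{X}{r}\) are therefore
linearly homotopic.

It follows that \(K\) can be homotoped into \(\VRle{Y}{r}\) relative to
\(K\cap\VRle{Y}{r}\). Every map from a disk has image in a finite subcomplex, so
the inclusion is a weak equivalence, and Whitehead's theorem applies.
\end{proof}

\subsection{Backtracking in a hyperbolic graph}

Write \((x|y)_w:=\frac12(d(w,x)+d(w,y)-d(x,y))\). A connected graph is
\emph{\(\delta\)-hyperbolic} if
\begin{equation}
\label{eq:hyperbolic}
(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta
\end{equation}
for all vertices. We take \(\delta\) to be a positive integer. We use two
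standard facts; see \cite[Chapters~2 and~5]{ghysdelaharpe}. First, every
geodesic \(\gamma\) from \(x\) to \(y\) satisfies
\begin{equation}
\label{eq:product-distance}
(x|y)_w\le d(w,\gamma)\le(x|y)_w+2\delta+1.
\end{equation}
Second, let \(\iota\) be an \(L\)-bi-Lipschitz embedding between
\(\delta\)-hyperbolic graphs. By the Morse lemma and
\eqref{eq:product-distance}, there is \(M_0=M_0(L,\delta)\) such that the image
of \(\iota\) is \(M_0\)-quasiconvex and
\begin{equation}
\label{eq:quasi-invariance}
L^{-1}(x|y)_w-M_0\le(\iota x|\iota y)_{\iota w}\le L(x|y)_w+M_0.
\end{equation}

\begin{definition}[Backtracking and descents]
Let \(Z\) be a \(\delta\)-hyperbolic graph with base point \(o\). Put
\(|x|:=d(o,x)\) and
\[
\beta(x,y):=(o|y)_x.
\]
For \(R\ge2\delta\), a pair \((x,x')\) is an \emph{\(R\)-descent} if
\(d(x,x')\le R\) and either \(|x'|\le|x|-2\delta\) or \(|x|\le R\).
\end{definition}

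The number \(\beta(x,y)\) measures how far one travels toward \(o\) on the way
from \(x\) to \(y\). It is \(1\)-Lipschitz in each variable, satisfies
\(0\le\beta(x,y)\le|x|\), and obeys
\begin{equation}
\label{eq:beta}
|y|=|x|+d(x,y)-2\beta(x,y),
\qquad
(x|y)_o=|x|-\beta(x,y).
\end{equation}
The next lemma is the estimate underlying Rips's argument.

\begin{lemma}[A blocker lies beyond the moving point]
\label{lem:descent}
If \((x,x')\) is an \(R\)-descent and \(d(x,y)\le D<d(x',y)\), then
\(\beta(x,y)\le R\) and \(d(x,y)\ge D-R\).
\end{lemma}

\begin{proof}
The second assertion is the triangle inequality, and the first is clear if
\(|x|\le R\). Otherwise, put \(\ell:=d(x,x')\). Then
\((x'|o)_x\ge\ell/2+\delta\), whereas \((x'|y)_x<\ell/2\). By
\eqref{eq:hyperbolic}, \((o|y)_x<\ell/2+\delta\le R\).
\end{proof}

In the following lemma, the bound on \(\beta(x_0,x_k)\) does not involve
\(a'\). This independence will allow us to induct across arbitrarily many
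fibers.

\begin{lemma}[Chains]
\label{lem:chain}
Let \(a,a'\ge0\) and \(b>2a+a'+2\delta\). Suppose that
\(x_0,y_0,x_1,\dots,y_{k-1},x_k\in Z\) satisfy
\[
\beta(x_i,y_i)\le a,\qquad d(x_i,y_i)\ge b,\qquad \beta(y_i,x_{i+1})\le a'
\qquad(0\le i<k).
\]
Then \(|x_0|<|x_1|<\dots<|x_k|\) and \(\beta(x_0,x_k)\le a+2\delta\).
\end{lemma}

\begin{proof}
By \eqref{eq:beta},
\[
|x_{i+1}|\ge(y_i|x_{i+1})_o\ge|y_i|-a'\ge|x_i|+b-2a-a'>|x_i|+2\delta.
\]
We prove \((x_i|x_k)_o\ge|x_i|-a-2\delta\) by descending induction on \(i\).
The case \(i=k\) is clear. If the inequality holds for \(i+1\), then each of
\((x_i|y_i)_o\), \((y_i|x_{i+1})_o\), and \((x_{i+1}|x_k)_o\) is at least
\(|x_i|-a\). Two applications of \eqref{eq:hyperbolic} give the inequality for
\(i\). The case \(i=0\) is the required bound.
\end{proof}

\begin{lemma}[Transfer of backtracking]
\label{lem:transfer}
Let \(\iota:Z\to Z'\) be an \(L\)-bi-Lipschitz embedding of
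\(\delta\)-hyperbolic graphs with base points \(o\) and \(o'\). Suppose that
\(\iota o\) is a point of \(\iota(Z)\) nearest to \(o'\). There is
\(M=M(L,\delta)\) such that
\[
L^{-1}\beta(x,y)-M\le\beta(\iota x,\iota y)\le L\beta(x,y)+M
\qquad(x,y\in Z).
\]
\end{lemma}

\begin{proof}
Put \(p:=\iota o\). Given \(z\in Z\), let \(m:=\lfloor(o'|\iota z)_p\rfloor\),
and let \(q\) be the vertex at distance \(m\) from \(p\) on a geodesic to
\(\iota z\). By \eqref{eq:hyperbolic}, \((o'|q)_p\ge m-\delta\), so
\(d(o',q)\le d(o',p)-m+2\delta\). Quasiconvexity and the choice of \(p\) give
\(d(o',q)\ge d(o',p)-M_0\). Hence \((o'|\iota z)_p\le C:=M_0+2\delta+1\); that
is,
\[
d(o',p)+d(p,\iota z)-2C\le d(o',\iota z)\le d(o',p)+d(p,\iota z).
\]
Applying this to \(x\) and \(y\) shows that \((o'|\iota y)_{\iota x}\) and
\((p|\iota y)_{\iota x}\) differ by at most \(C\). Now use
\eqref{eq:quasi-invariance} and set \(M:=M_0+C\).
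\end{proof}

\section{Graphs of Hyperbolic Groups}
\label{sec:graphs}

In this section, \(G\) is as in \cref{thm:graph}. We first build an auxiliary
labeled graph \(X\) from the cosets of the vertex and edge groups, and read off
a generating set from its labels (\cref{subsec:model}). We then define moves on
\(X\) (\cref{subsec:moves}) and prove that their obstructions form no cycle
(\cref{subsec:acyclic}). Since the moves only delete letters from labels, they
induce a folding of the Cayley graph (\cref{subsec:fold}).

\subsection{The tree of fibers and the generating set}
\label{subsec:model}

We may assume that the graph of groups has an edge, since \(G=G*_{\{1\}}\{1\}\).
Let \(\cT\) be the barycentric subdivision of the Bass--Serre tree~\cite{serre}.
We call the original vertices \emph{nodes} and the new vertices
\emph{midpoints}. Choose a maximal tree \(\Gamma_0\) in the finite graph
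\(\Gamma:=G\backslash\cT\) and lift it to \(\cT\). The vertex set \(\cN\) of the
lift contains one vertex from each orbit, and we identify it with the vertex set
of \(\Gamma\). Fix a node \(v_0\in\cN\).

Let \(\varepsilon\) be an edge of \(\Gamma\) joining a midpoint \(e\in\cN\) to a
node \(v\in\cN\). Choose \(t_\varepsilon\in G\) so that the unique edge of
\(\cT\) at \(e\) lying over \(\varepsilon\) ends at \(t_\varepsilon v\). Take
\(t_\varepsilon=1\) when \(\varepsilon\) lies in \(\Gamma_0\). The elements
\(t_\varepsilon\) and the stabilizers \(G_v\) of the nodes \(v\in\cN\) generate
\(G\).

Set \(X:=G\times\cN\), and let \(\pi:X\to G\) be the projection. The
\emph{fiber} over a vertex \(m\) of \(\cT\) is
\[
X_m:=\{(g,n)\in X:gn=m\}.
\]
It is a copy of a left coset of \(G_n\), and we metrize it by a fixed word
metric on \(G_n\). In this section, \(d\) always denotes distance within a
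fiber. If a midpoint \(e\) and a node \(v\) of \(\cT\) are joined by an edge over
\(\varepsilon\), right multiplication by \(t_\varepsilon\) defines a map
\[
\iota_v:X_e\longrightarrow X_v,
\qquad
\pi(\iota_vz)=\pi(z)t_\varepsilon.
\]
Quasiconvex subgroups of hyperbolic groups are hyperbolic and undistorted. As
there are finitely many orbits, we can fix \(\delta\) and \(L\ge1\) so that all
fibers are \(\delta\)-hyperbolic and all maps \(\iota_v\) are
\(L\)-bi-Lipschitz. With \(M\) as in \cref{lem:transfer}, fix an integer
\(s\ge2L(M+\delta)\) and put
\begin{equation}
\label{eq:constants}
R:=2Ls,\qquad a:=2R,\qquad a':=L^2(a+2\delta+M)+M.
\end{equation}
Finally, fix an integer \(D\) such that \(b:=D-2R\) exceeds \(2a+a'+2\delta\).

\begin{definition}[Edges and labels]
Let \(v\) be a node of \(\cT\). Write \(\bar x:=x\) for \(x\in X_v\), and
\(\bar x:=\iota_vx\) for \(x\in X_e\) with \(e\) adjacent to \(v\). Two distinct
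such points \(x,y\), at least one of which lies in \(X_v\), are joined by an
\emph{edge at \(v\)} if \(d(\bar x,\bar y)\le D\).

Let \(n\in\cN\) represent the orbit of \(v\), and let \(B_n\) be the ball of
radius \(D\) about the identity in \(G_n\). The \emph{label} of an oriented edge
at \(v\) is the formal word
\[
B_n\ \text{ from \(X_v\) to \(X_v\)},\qquad
t_\varepsilon B_n\ \text{ from \(X_e\) to \(X_v\)},\qquad
B_nt_\varepsilon^{-1}\ \text{ from \(X_v\) to \(X_e\)}.
\]
Here \(\varepsilon\) is the image of the edge \(ev\), and the letter
\(t_\varepsilon^{\pm1}\) is omitted if \(\varepsilon\) lies in \(\Gamma_0\).
Labels of paths are formed by concatenation, with the empty word for a pause.
Walks in \(\Gamma\) are labeled by the same rule. The \emph{value} of a word is
the product of its letters, regarded as a subset of \(G\).
\end{definition}

If a path runs from \(x\) to \(y\), then \(\pi(x)^{-1}\pi(y)\) lies in the value
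of its label. Conversely, if \(g^{-1}h\) lies in the value of the label of a
closed walk in \(\Gamma\) at \(v_0\), then reading a factorization of
\(g^{-1}h\) one edge at a time gives a path from \((g,v_0)\) to \((h,v_0)\) with
that label.

\begin{lemma}[The generating set]
\label{lem:generators}
There is a finite set \(\Omega\) of labels of closed walks in \(\Gamma\) at
\(v_0\) such that the union \(S\) of their values has the following properties.
\begin{enumerate}
\item \(S\) contains the value of every subsequence of a word in \(\Omega\).
\item \(S\) is a generating set of \(G\) and contains all the sets \(B_n\) and
\(t_\varepsilon^{\pm1}B_n\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\tau\) be a closed walk in \(\Gamma_0\) at \(v_0\) that crosses every edge
of \(\Gamma_0\). Its label contains every letter \(B_n\). For each edge
\(\varepsilon\) outside \(\Gamma_0\), choose a closed walk
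\(\omega_\varepsilon\) that begins and ends with \(\tau\), crosses
\(\varepsilon\) once, and otherwise stays in \(\Gamma_0\). Let \(N\ge1\) bound
the lengths of their labels. Let \(\Omega\) consist of the labels of \(\tau^N\),
the walks \(\omega_\varepsilon\), and their reverses.

Since \(1\in B_n\), deleting a letter \(B_n\) can only shrink the value of a
word. If we delete the single letter \(t_\varepsilon^{\pm1}\) from a word in
\(\Omega\), what remains is a subsequence of the label of \(\tau^N\). This
proves (1). Each word in (2) is a subsequence of a word in \(\Omega\), so \(S\)
contains these sets and generates \(G\). Reversing a walk inverts its value, so
\(S\) is symmetric.
\end{proof}

We fix \(\Omega\) and \(S\), and call a path in \(X\) \emph{admissible} if its
label is a subsequence of a word in \(\Omega\). The endpoints \(x,y\) of an
admissible path satisfy \(\pi(x)^{-1}\pi(y)\in S\). If \(g^{-1}h\in S\), then
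some admissible path joins \((g,v_0)\) to \((h,v_0)\).

\subsection{Moves and blocking}
\label{subsec:moves}

Root \(\cT\) at \(v_0\), so that each midpoint has one parent node and one child
node. We choose base points \(o_m\in X_m\) inductively, starting with
\(o_{v_0}:=(1,v_0)\). If the midpoint \(e\) has parent \(u\) and child \(v\), let
\(o_e\) be a point \(z\in X_e\) minimizing \(d(o_u,\iota_uz)\), and put
\(o_v:=\iota_vo_e\). Then \cref{lem:transfer} applies to both \(\iota_u\) and
\(\iota_v\). For \(x\in X_m\), choose a geodesic from \(x\) to \(o_m\), and let
\(x^-\) be its vertex at distance \(\min\{s,|x|\}\) from \(x\).

Near \(o_e\), the move \(x\mapsto x^-\) need not give a descent in the parent
fiber. We therefore move the points near \(o_e\) together.

\begin{definition}[Pieces and arrows]
For a midpoint \(e\) with parent \(u\) and child \(v\), put
\[
C_e:=\{z\in X_e:|z|<s\}\cup\{o_v\},
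\qquad
f(C_e):=(\iota_uo_e)^-\in X_u.
\]
Partition \(X\) into \emph{pieces}, namely the sets \(C_e\) and the remaining
singletons. We call \(\{o_{v_0}\}\) the \emph{root piece}. For each other
singleton piece, put \(f(\{x\}):=x^-\).

Let \(U\ne V\) be pieces, with \(U\) not the root piece. There is an \emph{arrow
\(U\to V\) at the node \(w\)} if some \(x\in U\) and \(y\in V\) are joined by an
edge at \(w\) and one of the following holds:
\begin{enumerate}
\item \(U=C_e\), where \(e\) is the parent of \(w\);
\item \(U\) is not of this form, and \(d(\overline{f(U)},\bar y)>D\) in \(X_w\).
\end{enumerate}
Arrows of the second kind are called \emph{long}.
\end{definition}

We say that \(C_e\) lies \emph{over} \(e\), and that a singleton piece in
\(X_m\) lies over \(m\). A piece \(U\) meeting an edge at \(w\) lies over \(w\)
or over a midpoint adjacent to \(w\). Every piece over one of these vertices has
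a \emph{position} in \(X_w\), defined by
\[
P_w(\{x\}):=\bar x,\qquad P_w(C_e):=\iota_wo_e.
\]
Note that an arrow \(U\to V\) at \(w\) is long whenever \(P_w(U)\ne o_w\).

\begin{lemma}[Long arrows point outward]
\label{lem:long}
If \(U\to V\) is a long arrow at \(w\), then
\[
\beta(P_w(U),P_w(V))\le a
\qquad\text{and}\qquad
d(P_w(U),P_w(V))\ge b.
\]
No arrow ends at the root piece.
\end{lemma}

\begin{proof}
Let \(x\in U\) and \(y\in V\) be as in the definition. We check that
\((\bar x,\overline{f(U)})\) is an \(R\)-descent. If \(U\) is a singleton in
\(X_w\), this follows from \(2\delta\le s\le R\).

If \(U\) is a singleton in \(X_e\), then \(d(x,x^-)=s\) and \(\beta(x^-,x)=0\).
The images of \(x\) and \(x^-\) are at distance between \(s/L\) and \(Ls\). By
\cref{lem:transfer} and \eqref{eq:beta},
\[
|\iota_wx|\ge|\iota_w(x^-)|+s/L-2M\ge|\iota_w(x^-)|+2\delta.
\]

If \(U=C_e\), then \(w\) is the parent of \(e\) and \(x\in X_e\). We have
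\(d(\bar x,f(U))\le Ls+s\le R\). If \(|\iota_wo_e|<s\), then \(|\bar x|\le R\).
Otherwise, the choice of \(o_e\) gives
\(|f(U)|=|\iota_wo_e|-s\le|\bar x|-2\delta\).

In all cases, \cref{lem:descent} gives \(\beta(\bar x,\bar y)\le R\) and
\(d(\bar x,\bar y)\ge D-R\). The points \(\bar x\) and \(\bar y\) are within
\(Ls=R/2\) of \(P_w(U)\) and \(P_w(V)\), respectively, so the two inequalities
follow. They imply \(|P_w(V)|\ge b-2a>0\). An arrow ending at the root piece
would be at \(v_0\), and hence long, which is impossible.
\end{proof}

\subsection{Blocking has no cycles}
\label{subsec:acyclic}

A \emph{chain} is a sequence \(U_0\to U_1\to\dots\to U_k\) with a specified node
for each arrow. Two consecutive arrows are either at the same node or at the two
neighbors of a midpoint. In the latter case, their common piece lies over that
midpoint.

Let \(e\) be a midpoint with neighbors \(w\) and \(w'\). An \emph{excursion from
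\(e\) toward \(w\)} is a nonempty chain that begins and ends with pieces over
\(e\) and has all its arrows in the component of \(\cT\setminus\{e\}\)
containing \(w\). Its first and last arrows are at \(w\).

\begin{lemma}[Excursions backtrack by a bounded amount]
\label{lem:excursion}
If an excursion from \(e\) toward \(w\) begins at \(U\) and ends at \(V\), then
\[
\beta(P_w(U),P_w(V))\le a+2\delta
\qquad\text{and}\qquad
\beta(P_{w'}(U),P_{w'}(V))\le a'.
\]
\end{lemma}

\begin{proof}
The positions of \(U\) and \(V\) in \(X_w\) and in \(X_{w'}\) are the images of
the same two points of \(X_e\). Thus the first inequality implies the second, by
two applications of \cref{lem:transfer} and \eqref{eq:constants}. We prove the
first by induction on the number of arrows, for all \(e\) and \(w\) at once.

List the arrows at \(w\) in order as \(U_i\to V_i\), \(0\le i<k\), so that
\(U_0=U\) and \(V_{k-1}=V\). Put \(x_i:=P_w(U_i)\), \(y_i:=P_w(V_i)\), and
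\(x_k:=y_{k-1}\). We claim that
\begin{equation}
\label{eq:between}
\beta(y_i,x_{i+1})\le a'\qquad(0\le i<k).
\end{equation}
If \(i=k-1\), or if no arrows occur between \(V_i\) and \(U_{i+1}\), then
\(y_i=x_{i+1}\). Otherwise, the intervening arrows avoid \(w\), so they lie in a
single component of \(\cT\setminus\{w\}\). Let \(e'\) be the neighbor of \(w\) in
this component. These arrows form a shorter excursion from \(e'\) toward its
other neighbor. The second inequality for that excursion is \eqref{eq:between}.

If \(x_0=o_w\), then \(\beta(x_0,x_k)=0\) and we are done. Suppose that
\(x_0\ne o_w\). Whenever \(x_i\ne o_w\), the arrow \(U_i\to V_i\) is long, and
\cref{lem:long,lem:chain}, applied to \(x_i,y_i,x_{i+1}\), give
\(|x_{i+1}|>|x_i|\). Hence all \(k\) arrows are long. Applying \cref{lem:chain}
to the whole sequence gives \(\beta(x_0,x_k)\le a+2\delta\).
\end{proof}

\begin{proposition}[Acyclicity]
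\label{prop:acyclic}
There is no directed cycle of arrows.
\end{proposition}

\begin{proof}
Suppose that there is a cycle. Among the nodes of its arrows, choose \(w\)
nearest to \(v_0\). List the arrows at \(w\) in cyclic order as \(U_i\to V_i\),
and put \(x_i:=P_w(U_i)\) and \(y_i:=P_w(V_i)\). As in the proof of
\eqref{eq:between}, \cref{lem:excursion} gives \(\beta(y_i,x_{i+1})\le a'\) for
every \(i\).

If \(U_i\to V_i\) is long, then \(|x_{i+1}|>|x_i|\) by
\cref{lem:long,lem:chain}, so \(U_{i+1}\to V_{i+1}\) is also long. The numbers
\(|x_i|\) would then increase all the way around the cycle. Therefore no arrow
of the cycle at \(w\) is long, and all of them start at \(C_e\), where \(e\) is
the parent of \(w\).

Some arrow of the cycle ends at \(C_e\). It is at \(w\) or at the parent of
\(e\), and the choice of \(w\) excludes the second possibility. Hence it also
starts at \(C_e\). This is a contradiction, because arrows join distinct pieces.
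\end{proof}

\subsection{Folding the Cayley graph}
\label{subsec:fold}

For a piece \(U\) other than the root piece, let \(\rho_U:X\to X\) send \(U\) to
\(f(U)\) and fix all other points.

\begin{lemma}[Unblocked moves preserve admissibility]
\label{lem:move}
Let \(x_0,\dots,x_k\) be an admissible path. Suppose that no arrow runs from
\(U\) to a piece meeting this path. Then \(\rho_Ux_0,\dots,\rho_Ux_k\) is an
admissible path, and \(\pi(x_0)^{-1}\pi(\rho_Ux_k)\in S\).
\end{lemma}

\begin{proof}
An edge outside \(U\) is unchanged, and an edge inside \(U\) becomes a pause.
Consider an edge of the path at \(w\) with endpoints \(x\in U\) and \(y\notin U\).
Since it produces no arrow, \(U\) is not the piece \(C_e\) with \(e\) the parent
of \(w\), and \(d(\overline{f(U)},\bar y)\le D\). If \(U\) is a singleton, then
\(f(U)\) lies in the fiber of \(x\), so the edge keeps its label or becomes a
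pause. If \(U=C_e\), then \(f(U)\) and \(y\) both lie in \(X_w\), so the label
\(t_\varepsilon B_n\) or \(B_nt_\varepsilon^{-1}\) becomes \(B_n\) or the empty
word. Thus each label is replaced by a subsequence, which proves the first
assertion.

If some \(x_j\) lies outside \(U\), then
\(x_0,\dots,x_j,\rho_Ux_{j+1},\dots,\rho_Ux_k\) is admissible for the same
reason, and the second assertion follows. It remains to show that
\(g:=\pi(x)^{-1}\pi(f(U))\) lies in \(S\) for every \(x\in U\). We use
\cref{lem:generators}(2), the inequality \(R\le D\), and the fact that at least
one of the two edges of \(\Gamma\) at each midpoint lies in \(\Gamma_0\).

For a singleton over a node, \(g\) lies in some \(B_n\). The same holds for a
singleton over a midpoint, as we see by applying a map \(\iota_w\) with
\(t_\varepsilon=1\). Let \(U=C_e\), and let \(\varepsilon\) and \(\varepsilon'\)
be the images of the edges from \(e\) to its parent and child. If \(x\in X_e\),
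then \(g\in t_\varepsilon B_n\). If \(x\) is the base point of the child, then
\(g\in t_{\varepsilon'}^{-1}t_\varepsilon B_n\), and one of
\(t_\varepsilon,t_{\varepsilon'}\) is trivial.
\end{proof}

\graphtheorem*

\begin{proof}
By \cref{prop:folding}, it suffices to fold \(\Cay(G,S)\) onto \(\{1\}\). Let
\(A\subset G\) be finite. For each ordered pair \(g\sim h\) in \(A\), including
\(g=h\), choose an admissible path from \((g,v_0)\) to \((h,v_0)\). Let \(A'\) be
the finite set of vertices of these paths, and let \(\psi_0:A'\to X\) be the
inclusion.

Suppose that \(\psi_i\) has been defined and that
\(\psi_i(A')\not\subset\{o_{v_0}\}\). Start at a non-root piece meeting
\(\psi_i(A')\), and follow arrows to pieces meeting \(\psi_i(A')\) for as long as
possible. By \cref{prop:acyclic}, we stop at some piece \(U\). By
\cref{lem:long}, it is not the root piece. Put \(\psi_{i+1}:=\rho_U\circ\psi_i\).

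Every point of \(X\) reaches \(o_{v_0}\) after finitely many moves: it approaches
the base point of its fiber until it reaches the root or enters some \(C_e\), and
from \(C_e\) it passes to a fiber nearer the root. The total number of moves
remaining for the points \(\psi_i(x)\), \(x\in A'\), decreases with \(i\). Hence
\(\psi_m(A')\subset\{o_{v_0}\}\) for some \(m\).

Define \(\varphi_i:A\to G\) by \(\varphi_i(g):=\pi(\psi_i(g,v_0))\). By
\cref{lem:move} and induction, each \(\psi_i\) sends the chosen paths to
admissible paths, and \(\varphi_i\) is close to \(\varphi_{i+1}\). The map
\(\varphi_0\) is the inclusion, \(\varphi_m\) is constant with value \(1\), and
every \(\varphi_i\) fixes \(1\) if \(1\in A\).
\end{proof}

\section{Group Extensions}
\label{sec:extensions}

For an extension, the fibers are indexed by the quotient group, and induction
along a tree is no longer available. However, the kernel now acts on every
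fiber. In \cref{subsec:kernel}, we use this action to assign a shadow to each
group element and show that blocking shrinks shadows. \Cref{subsec:central}
treats central extensions without a Lipschitz section, and
\cref{subsec:examples} collects the examples.

\subsection{Hyperbolic kernels}
\label{subsec:kernel}

Mosher~\cite{mosher} proved that an epimorphism of finitely generated groups
with non-elementary hyperbolic kernel has a section that is a quasi-isometric
embedding. Such a section is Lipschitz. If the kernel is finite, then every
section is Lipschitz.

\extensiontheorem*

\begin{proof}
In all cases, \(p\) has a Lipschitz section \(\sigma\). The finite set
\[
E:=\{\sigma(q)^{-1}\sigma(qt):q\in Q,\ t\in T\}
\]
is symmetric, contains \(1\), and satisfies \(p(E)=T\). Fix a
\(\delta\)-hyperbolic word metric on \(H\), and let \(B\subset H\) be the ball of
radius \(D\) about the identity. Then \(S:=BEB\) is a generating set with
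\(p(S)=T\), and \(\sigma\) embeds \(\Cay(Q,T)\) isometrically in \(\Cay(G,S)\). We
show that, for large \(D\), the latter graph folds onto \(\sigma(Q)\). Since
\(p\sigma\) is the identity, \cref{prop:folding} then gives the theorem. All
constants below, except \(b\), are independent of \(D\).

Give the fiber \(p^{-1}(q)\) the metric \(d(x,y):=|x^{-1}y|_H\) and the base
point \(\sigma(q)\). There is \(L\) such that right multiplication by any
\(g\in E\) is an \(L\)-bi-Lipschitz bijection between fibers. It carries base
points uniformly near base points, because \((\sigma(q)g)^{-1}\sigma(qp(g))\)
lies in the finite set \(H\cap E^{-1}E\). By \eqref{eq:quasi-invariance}, there
is \(M\) such that
\begin{equation}
\label{eq:translate}
\beta(xg,yg)\le L\beta(x,y)+M
\qquad(p(x)=p(y),\ g\in E).
\end{equation}
Put \(s:=2\delta\) and assume \(D\ge s\). For \(x\notin\sigma(Q)\), let \(x^-\)
be at distance \(\min\{s,|x|\}\) from \(x\) on a geodesic to the base point of
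its fiber. Then \(x^-\sim x\). Write \(x\to y\) if \(y\sim x\) and
\(y\not\sim x^-\) in \(\Cay(G,S)\).

\emph{Step 1: blockers lie far outward.}
Put \(a:=Ls+M+\delta\) and \(b:=(D-s)/L\). We claim that, for large \(D\), each
arrow \(x\to y\) gives \(g\in E\) with \(p(xg)=p(y)\) and
\begin{equation}
\label{eq:extension-blocker}
\beta(xg,y)\le a,\qquad d(xg,y)\ge b.
\end{equation}
Since \(x\sim y\), there are \(w\) in the fiber of \(x\) and \(g\in E\) with
\(d(x,w)\le D\) and \(d(wg,y)\le D\). Let \(\gamma\) be a geodesic from \(wg\) to
\(y\) in their fiber. Every \(u\in\gamma\) satisfies \(d(u,y)\le D\). Since
\(x^-\not\sim y\), it follows that \(d(x^-,ug^{-1})>D\). Therefore
\(d(xg,\gamma)\ge b\), which gives the second inequality and, by
\eqref{eq:product-distance},
\[
(wg|y)_{xg}\ge b-2\delta-1.
\]
Taking \(u=wg\) gives \(d(x^-,w)>D\), so \(\beta(x,w)\le s\) by
\cref{lem:descent}. By \eqref{eq:translate} and \eqref{eq:hyperbolic},
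\[
a\ge\beta(xg,wg)+\delta\ge\min\{\beta(xg,y),\,b-2\delta-1\}.
\]
For large \(D\), this proves \eqref{eq:extension-blocker}. It also gives
\(|y|\ge|xg|+b-2a>0\), so no arrow ends in \(\sigma(Q)\).

\emph{Step 2: there are no cycles when \(H\) is elementary.}
A two-ended group has a characteristic infinite cyclic subgroup of finite index,
on which each automorphism acts by \(\pm1\). Consequently, each automorphism
changes word length by a bounded amount. This is trivially true for a finite
group as well. Hence there is \(C\) with \(|xg|\ge|x|-C\) for all \(x\in G\) and
\(g\in E\). If \(b>2a+C\), then \(x\to y\) implies \(|y|>|x|\).

\emph{Step 3: there are no cycles when \(H\) is non-elementary.}
The boundary of \(H\) has at least three points. Thus there are \(\kappa\) and
infinite sets \(H_1,H_2,H_3\subset H\) with \((h|h')_1\le\kappa\) whenever \(h\)
and \(h'\) belong to different sets. Put
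\[
a_1:=La+M,\qquad c:=\max\{a_1,\kappa\}+\delta,\qquad c':=Lc+M,
\]
and require
\begin{equation}
\label{eq:large-b}
b/L-2a_1-c'-\delta>\kappa+\delta.
\end{equation}
Define the \emph{shadow} of \(x\in G\) by
\[
\Sh(x):=\{h\in H:\beta(x,hx)\le c\}.
\]
We show that if \(x\to y\), then \(\Sh(y)\setminus\Sh(x)\) is finite and
\(\Sh(x)\setminus\Sh(y)\) is infinite. This relation between subsets of \(H\) is
transitive and irreflexive, so it excludes cycles.

Let \(g\) be as in \eqref{eq:extension-blocker}, put \(y':=yg^{-1}\), and let
\(o\) be the base point of the fiber containing \(x\) and \(y'\). By
\eqref{eq:translate} and \eqref{eq:beta},
\[
(x|y')_o\ge|x|-a_1,\qquad |y'|\ge|x|+b/L-2a_1.
\]
If \(h\in\Sh(y)\), then \eqref{eq:translate} gives \(\beta(y',hy')\le c'\), that
is, \((y'|hy')_o\ge|y'|-c'\). The distance \(d(hx,hy')=d(x,y')\) does not depend
on \(h\), so \((hy'|hx)_o\to\infty\) as \(h\) leaves finite sets. By
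\eqref{eq:hyperbolic} and \eqref{eq:large-b}, all but finitely many
\(h\in\Sh(y)\) therefore satisfy
\begin{equation}
\label{eq:deep}
(y'|hx)_o\ge|y'|-c'-\delta>|x|+\kappa+\delta.
\end{equation}
For these \(h\), \eqref{eq:hyperbolic} gives \((x|hx)_o\ge|x|-a_1-\delta\), so
\(h\in\Sh(x)\). Moreover, changing the base point in \eqref{eq:deep} gives
\begin{equation}
\label{eq:direction}
(y'|hx)_x>\kappa+\delta.
\end{equation}

For any point \(u\) of the fiber, \eqref{eq:hyperbolic} shows that at most one of
the three sets \(xH_i\) contains a point \(w\) with \((u|w)_x>\kappa+\delta\).
Applying this to \(u=o\) and \(u=y'\), we find \(i\) such that
\[
(o|w)_x\le\kappa+\delta
\quad\text{and}\quad
(y'|w)_x\le\kappa+\delta
\qquad(w\in xH_i).
\]
The infinitely many elements \(h=wx^{-1}\) then lie in \(\Sh(x)\) and violate
\eqref{eq:direction}. Only finitely many of them lie in \(\Sh(y)\).

\emph{Step 4: folding.}
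Let \(A\subset G\) be finite, and let \(\varphi_0\) be its inclusion. If
\(\varphi_i(A)\not\subset\sigma(Q)\), Steps~1--3 give
\(x\in\varphi_i(A)\setminus\sigma(Q)\) with no arrow to \(\varphi_i(A)\). Let
\(\varphi_{i+1}\) be obtained from \(\varphi_i\) by replacing the value \(x\)
with \(x^-\). Every \(y\in\varphi_i(A)\) with \(y\sim x\) satisfies
\(y\sim x^-\), so the two maps are close. The sum \(\sum_{g\in A}|\varphi_i(g)|\)
decreases, and points of \(\sigma(Q)\) never move. Thus the process ends with a
map into \(\sigma(Q)\), as required.
\end{proof}

\subsection{Central extensions}
\label{subsec:central}

When there is no Lipschitz section, we lift one simplex at a time. The Helly
property provides the two facts needed for this.

\begin{lemma}[Paths and centers in Helly graphs]
\label{lem:helly}
The following hold in every Helly graph.
\begin{enumerate}
\item Two paths of length \(r\) with the same endpoints are connected through
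such paths by changing one vertex at a time.
\item If a finite set \(\tau\) has diameter at most \(2m+1\), there are vertices
\(u_q\), \(q\in\tau\), with \(d(q,u_q)\le m\) and \(u_q\sim u_{q'}\) for all
\(q,q'\in\tau\).
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is clear for \(r\le2\). Let \(r\ge3\), and let \((q_i)\) and
\((q_i')\) be the paths. The balls \(B(q_1,1)\), \(B(q_1',1)\), and
\(B(q_r,r-2)\) meet pairwise, so they share a vertex \(u\). Fix a path \(\gamma\)
of length \(r-2\) from \(u\) to \(q_r\). By induction, the given paths are
connected to \(q_0,q_1,\gamma\) and \(q_0,q_1',\gamma\), respectively, and these
differ in at most one vertex.

For (2), choose the vertices successively. Take \(u_q\) in the intersection of
\(B(q,m)\), all the balls \(B(q',m+1)\) with \(q'\in\tau\), and the balls
\(B(u_{q'},1)\) about the vertices already chosen. These balls meet pairwise, by
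the diameter bound and the conditions imposed on the earlier choices.
\end{proof}

\centraltheorem*

\begin{proof}
Let \(z\) generate the kernel of \(p:G\to Q\), and let \(\Cay(Q,T)\) be Helly.
Choose a finite symmetric set \(E\ni1\) with \(p(E)=T\). Choose an integer
\(N\ge0\) such that \(z^k\in E^4\) implies \(|k|\le N\), and put
\[
S:=\{ez^k:e\in E,\ |k|\le N+1\}.
\]
Fix \(r\ge1\). For \(g\in G\), we first show that
\(I(g):=\{k\in\Z:gz^k\in S^r\}\) is an interval. It is the union of the intervals
of radius \(r(N+1)\) centered at the integers \(k\) for which
\(gz^k=e_1\cdots e_r\) with \(e_i\in E\). Changing one factor, or two consecutive
factors, without changing the image of the product in \(Q\) alters \(k\) by at
most \(N\). By \cref{lem:helly}(1), such changes connect all the factorizations.
Hence the union is an interval.

Let \(\tau\) be a simplex of \(\VRle{Q,T}{r}\). We next choose lifts \(g_q\) of
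its vertices such that
\begin{equation}
\label{eq:lifts}
\{-1,0,1\}\subset I(g_q^{-1}g_{q'})\qquad(q,q'\in\tau).
\end{equation}
If \(r=2m\), the balls \(B(q,m)\), \(q\in\tau\), have a common vertex. Let \(h\)
be a lift of it, and choose \(g_q\in hE^m\). Then \(g_q^{-1}g_{q'}\in E^r\). If
\(r=2m+1\), take \(u_q\) as in \cref{lem:helly}(2), and let \(h\) lift one of
these vertices. Choose lifts \(h_q\in hE\) of \(u_q\) and lifts
\(g_q\in h_qE^m\) of \(q\). The element \(h_q^{-1}h_{q'}\in E^2\) maps into
\(T\), so it equals \(ez^k\) with \(e\in E\) and \(|k|\le N\). Thus
\(g_q^{-1}g_{q'}\in E^rz^k\). In both cases, \eqref{eq:lifts} follows.

The preimage of the closed simplex \(\tau\) is the flag complex on the vertices
\(g_qz^k\), in which \(g_qz^k\) and \(g_{q'}z^{k'}\) span a simplex exactly when
\(k'-k\in I(g_q^{-1}g_{q'})\). Let \(K_n\) be its full subcomplex on the vertices
with \(|k|\le n\). For \(n\ge1\), the interval property and \eqref{eq:lifts} show
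that each vertex of \(K_n\) equal or adjacent to \(g_qz^{\pm n}\) is equal or
adjacent to \(g_qz^{\pm(n-1)}\). We may thus delete the vertices
\(g_qz^{\pm n}\) one at a time, each having a cone as its link, and obtain
\(K_n\simeq K_{n-1}\). Since \(K_0\) is a simplex, the preimage \(\bigcup_nK_n\)
is contractible.

A simplicial map under which every closed simplex has contractible preimage is a
homotopy equivalence~\cite[Proposition~1.6]{quillen}. Hence
\(\VRle{G,S}{r}\simeq\VRle{Q,T}{r}\). The Vietoris--Rips complexes of a Helly
graph at scales \(r\ge1\) are contractible~\cite[Lemma~5.20]{helly}, and the
result follows.
\end{proof}

\subsection{Examples}
\label{subsec:examples}

We now specialize the three theorems.

\examplescorollary*

\begin{proof}
Finitely generated subgroups of finitely generated virtually free groups are
quasiconvex, so (1) follows from \cref{thm:graph}. That theorem also covers every
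hyperbolic group, and (2) then follows from \cref{thm:extension}. For (3), start
with \(P_2\cong\Z\) and apply \cref{thm:extension} to the maps \(P_n\to P_{n-1}\),
whose kernels are free of rank \(n-1\). For (4), the group \(H_{2n+1}(\Z)\) is a
central extension of \(\Z^{2n}\) by \(\Z\). Balls for the generating set
\(\{-1,0,1\}^{2n}\) are boxes, so its Cayley graph is Helly and
\cref{thm:central} applies.

The group \(\BS(1,2)\) has exponential Dehn function~\cite[Section~7.4]{epstein},
and \(\BS(2,3)\) is not Hopfian~\cite{baumslagsolitar}. Miller~\cite{miller}
constructed a semidirect product of two finitely generated free groups with
unsolvable conjugacy problem, and such a group is covered by (1).
\end{proof}

\section{Distorted Edge Groups}
\label{sec:distorted}

In this section, we prove \cref{thm:sharp}. Since the conclusion concerns every
generating set, we need an obstruction that does not depend on the shape of
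balls. We obtain one by counting: at scale \(r\), there are at most exponentially
many orbits of triangles, and this limits the size of the solutions of the
cocycle equations.

\subsection{Second homology and central distortion}

\begin{proposition}[A doubly exponential bound]
\label{prop:obstruction}
Let \(G\) be finitely presented, with generating set \(S\). Let
\(\widetilde G\) be a central extension of \(G\) by an infinite cyclic group
\(\langle z\rangle\), equipped with a word metric. There is \(C\) such that, for
every integer \(r\ge C\) with \(H_2(\VRle{G,S}{r};\Q)=0\),
\[
|z^k|_{\widetilde G}\le r/C
\quad\Longrightarrow\quad
|k|\le2^{2^{Cr}}.
\]
\end{proposition}

\begin{proof}
Write \(K_r:=\VRle{G,S}{r}\). By finite presentability, there is \(r_0\ge1\) such
that \(K_r\) is simply connected for all \(r\ge r_0\). Fix \(r\ge r_0\) with
\(H_2(K_r;\Q)=0\), so that \(H^2(K_r;\Q)=0\). We use rational cochains on ordered
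simplices, with repetitions allowed. A \(G\)-invariant \(1\)-cochain is then a
function on \(S^r\), and a \(G\)-invariant \(2\)-cochain is a function on
\[
\Theta_r:=\{(g,h):g,h,gh\in S^r\}.
\]
Choose a section \(\lambda:G\to\widetilde G\) with \(\lambda(1)=1\), and define
the integer cocycle \(\omega\) by
\(\lambda(g)\lambda(h)=z^{\omega(g,h)}\lambda(gh)\). Let \(C_0\) be the maximum
of \(|\omega|\) on \(\Theta_{r_0}\).

Consider the linear system stating that \(\omega'\in\Q^{\Theta_r}\) is a cocycle
on \(K_r\) and agrees with \(\omega\) on \(\Theta_{r_0}\). It is consistent and
has at most \(|S|^{2r}\) unknowns. Each equation has integer coefficients whose
absolute values sum to at most \(4\), and a right side of absolute value at most
\(C_0\). Apply Cramer's rule to a nonsingular square submatrix of maximal size,
setting the other unknowns equal to zero. A determinant is bounded by the product
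of the \(\ell_1\)-norms of its rows, so we obtain a solution with
\begin{equation}
\label{eq:cramer}
\max_{\Theta_r}|\omega'|\le(4+C_0)^{|S|^{2r}}.
\end{equation}

Write \(\omega-\omega'=\mathrm d\eta\) for a \(1\)-cochain \(\eta\) on \(K_r\).
Its restriction to \(K_{r_0}\) is a cocycle, and hence a coboundary. After
subtracting a coboundary, we may assume that \(\eta\) vanishes on \(K_{r_0}\).
This determines \(\eta\) uniquely: the difference of two choices is the
coboundary of a function on \(G\) that is constant along the edges of
\(K_{r_0}\). By uniqueness, \(\eta\) is \(G\)-invariant.

Let \(s_1\cdots s_n=1\) with \(s_i\in S\) and \(n\le r\), and put
\(g_i:=s_1\cdots s_i\). Then \(\lambda(s_1)\cdots\lambda(s_n)=z^m\), where
\[
m=\sum_{i=1}^n\omega(g_{i-1},s_i)
=\sum_{i=1}^n\omega'(g_{i-1},s_i)
+\sum_{i=1}^n\bigl(\eta(g_{i-1})+\eta(s_i)-\eta(g_i)\bigr).
\]
The last sum vanishes, because \(\eta(s_i)=0\) and \(g_0=g_n\). By
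\eqref{eq:cramer}, \(|m|\le r(4+C_0)^{|S|^{2r}}\).

Finally, there is \(C_1\) such that each generator of \(\widetilde G\) is a
product of at most \(C_1\) elements of \(\lambda(S)\cup\{z^{\pm1}\}\). If
\(|z^k|_{\widetilde G}\le r/C_1\), then \(k\) differs by at most \(r\) from an
integer \(m\) as above. The assertion follows for large \(C\).
\end{proof}

\subsection{A triply exponential example}

We use iterated HNN extensions defined by positive words, following the
constructions of highly distorted subgroups by Mitra~\cite{mitra} and by Barnard,
Brady, and Dani~\cite{bbd}. The words are of the kind used by Rips
in~\cite{rips}.

\sharptheorem*

\begin{proof}
For \(1\le k\le10\), put
\[
W_k(x_1,x_2):=x_1x_2^{100k+1}x_1x_2^{100k+2}\cdots x_1x_2^{100k+100}.
\]
Let \(A\) have generators \(a_1,a_2,b_1,b_2,c_1,c_2,t\) and, for
\(i,j\in\{1,2\}\), the ten relations
\[
b_ia_jb_i^{-1}=W_{2i+j-2}(a_1,a_2),\quad
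c_ib_jc_i^{-1}=W_{2i+j+2}(b_1,b_2),\quad
tc_jt^{-1}=W_{8+j}(c_1,c_2).
\]
Each subword \(x_1x_2^mx_1\) of a right side occurs only once among the cyclic
relators and their inverses. A small-cancellation piece of the relator involving
\(W_k\) therefore has length at most \(300(k+1)+5\), while the relator has length
greater than \(10^4k\). The presentation satisfies \(C'(1/6)\), so \(A\) is
hyperbolic.

Two distinct words \(W_k\) do not commute, and hence freely generate a free
group. Consequently, \(A\) is obtained from the free group on \(a_1,a_2\) by HNN
extensions with stable letters \(b_1,b_2\), then \(c_1,c_2\), and then \(t\). At
each stage, the new stable letters generate a free group, as one sees by killing
the earlier generators. In particular, \(F:=\langle a_1,a_2\rangle\) is free of
rank two. Define \(\chi:F\to\Z\) by \(\chi(a_1)=\chi(a_2)=1\), and set
\[
u_n:=t^nc_1t^{-n},\qquad v_n:=u_nb_1u_n^{-1},\qquad w_n:=v_na_1v_n^{-1}.
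\]
The relations express \(u_n\) as a positive word in \(c_1,c_2\) of length at
least \(2^n\). They then express \(v_n\) as a positive word in \(b_1,b_2\) of
length at least \(2^{2^n}\), and \(w_n\) as a positive word in \(a_1,a_2\). Thus
\[
w_n\in F,\qquad |w_n|_A\le8n+7,\qquad \chi(w_n)\ge2^{2^{2^n}}.
\]

Let \(\theta\) be the automorphism \(wz^j\mapsto wz^{j+\chi(w)}\) of
\(F\times\langle z\rangle\), where \(z\) has infinite order. If \(G\) is the
double, let \(\widetilde G\) be the amalgam of two copies of
\(A\times\langle z\rangle\) along \(\theta\). Otherwise, let \(\widetilde G\) be
the HNN extension of \(A\times\langle z\rangle\) along \(\theta\). In both cases,
\(z\) is central of infinite order and \(\widetilde G/\langle z\rangle=G\). The
element \(z^{\chi(w_n)}\) is the quotient of the two copies of \(w_n\) in the
first case, and the commutator of the stable letter with \(w_n\) in the second.
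For the evident generators,
\[
|z^{\chi(w_n)}|_{\widetilde G}\le16n+16.
\]

Given \(S\), let \(C\) be as in \cref{prop:obstruction}, and put
\(n:=\lfloor r/(32C)\rfloor\). For all large \(r\), we have \(16n+16\le r/C\) and
\(2^n>Cr\). The implication in \cref{prop:obstruction} then fails for
\(k=\chi(w_n)\), so \(H_2(\VRle{G,S}{r};\Q)\ne0\).
\end{proof}

We end with the limits of these results. The generating sets in
\cref{thm:graph,thm:extension,thm:central} are built from the given
decomposition, and we make no claim about arbitrary generating sets. The
arguments do not cover lattices in \(\mathrm{Sol}\), whose fibers are copies of
\(\Z^2\). Finally, although a group of type \(\mathsf R\) can have unsolvable
conjugacy problem, we do not know whether it can have unsolvable word problem.

\end{document}
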